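\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\iu}{\mathrm{i}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wn}{wn}

\begin{document}
\title{Dimension and Singularities of the Space of Harmonic Tori in $\Sph^3$}
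\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the space of spectral triples of harmonic tori in $\Sph^3$ with nonsingular spectral curve of genus $g$. With no genericity assumption, we show that it is locally the set of real points of a reduced complete intersection of complex dimension two. It is a smooth surface outside an explicitly described set of dimension at most one. For every odd $g\geq5$ this bound is attained, by an arc of points at which the space is not a topological manifold. These results extend a theorem of Carberry and Ogilvie to the whole space, and also correct it.
\end{abstract}

\section{Introduction}

This paper concerns the local structure of the space of harmonic maps from a 2-torus to $\Sph^3$. Hitchin~\cite{Hit90} encoded such a map, unless it is a conformal map to a 2-sphere, by a real hyperelliptic curve $\Sigma$, two meromorphic differentials $\Theta^1,\Theta^2$ with integral periods, and a line bundle. The line bundle moves freely in a real torus, so the difficulty lies in the space $\cM_g$ of \emph{spectral triples} $(\Sigma,\Theta^1,\Theta^2)$ with $\Sigma$ nonsingular of genus $g$. Carberry and Ogilvie~\cite{CO19} represent these triples by polynomials $(P,b^1,b^2)$ and sort them into six cases (a)--(f) according to their common roots. Their main theorem states that $\cM_g$ is a two-dimensional manifold in cases (a) and (b), and they prove the same in the conformal case (e). In the other three cases even the dimension is left open.

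We remove every hypothesis on common roots. Our main result, Theorem~\ref{thm:main}, says that near each of its points $\cM_g$ is the set of real points of a reduced complete intersection of complex dimension two. This complex surface is singular at a point of $\cM_g$ exactly when $\deg\gcd(b^1,b^2)\geq4$, or when the point is nonconformal and
\begin{equation}
P=b^1e^2-b^2e^1\quad\text{for some polynomials $e^1,e^2$ of degree at most $g-1$.}
\tag{E}\label{eqn:E}
\end{equation}
These points form a set of dimension at most one, and the rest of $\cM_g$ is a real analytic surface. The three cases left open in~\cite{CO19} occur only on a discrete set.

Condition~\eqref{eqn:E} does not appear in~\cite{CO19}. There the tangent space in case (a) is identified with the kernel of a linear functional $R$ on a three-dimensional space, and $R$ is tacitly taken to be nonzero. It is zero precisely when~\eqref{eqn:E} holds, and this does happen. Theorem~\ref{thm:singular} shows that for every odd $g\geq5$ there is an arc of points of case (a) at which $\cM_g$ is not a topological manifold. So the main theorem of~\cite{CO19} needs the extra hypothesis that~\eqref{eqn:E} fails, and our bound on the singular set is sharp.

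Our starting point is the method of Whitham deformations~\cite{FFM80,Kri95}, in the polynomial form used in~\cite{CS16b,CO19}. Level sets of the periods of two differentials on general curves were studied by Grushevsky and Krichever~\cite{GK11}, and Whitham flows through a zero at a branch point by Hauswirth, Kilian and Schmidt~\cite{HKS17}. The closest recent work is by Hasse, Ogilvie and Schmidt~\cite{HOS26}. They show that the isoperiodic sets of the sinh-Gordon equation, which carry no closing conditions, are manifolds where the differentials have at most one common root. Ogilvie~\cite{Ogi26} extends this to curves with nodes on the unit circle. Such theorems rest on the period map having full rank. To deal with the points where it does not, we show that a surface of such points would force the spectral curves to map into one algebraic surface, and we exclude this by Hodge theory. For the existence of singularities we use the winding number of Carberry and Schmidt~\cite{CS16b}.

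Section~\ref{sec:prelim} places $\cM_g$ inside the fibres of a holomorphic period map. Section~\ref{sec:deformations} describes their tangent vectors and proves a rigidity lemma, and Section~\ref{sec:tangent} finds the dimension of the tangent space at every point. Section~\ref{sec:algebraic} is an independent lemma on algebraic dependence, which is used in Section~\ref{sec:dimension} to prove the main theorem. Section~\ref{sec:even} produces the singular points. In Section~\ref{sec:consequences} we deduce that spectral curves of harmonic tori are dense in every genus, and say what remains open.

\section{Preliminaries}\label{sec:prelim}

Let $\cP^k$ be the space of complex polynomials in $\zeta$ of degree at most $k$, with $\cP^k=0$ for $k<0$. We treat its elements as sections of $\mathcal{O}(k)$, so that roots at $\infty$ are counted, in particular in greatest common divisors. Subscripts on a polynomial denote its coefficients, and $\cP^k_\R$ is the real subspace defined by $q_{k-j}=\bar q_j$. For pairs $x=(x^1,x^2)$ and $y=(y^1,y^2)$ we put $x\wedge y=x^1y^2-x^2y^1$.

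A polynomial $P\in\cP^{2g+2}$ with simple roots defines a curve $\Sigma\colon\eta^2=P(\zeta)$ of genus $g$, with involution $\sigma(\zeta,\eta)=(\zeta,-\eta)$. We call a function or form \emph{odd} if $\sigma$ changes its sign. A pair $b=(b^1,b^2)\in(\cP^{g+3})^2$ defines a pair of odd differentials
\[
\Theta=(\Theta^1,\Theta^2)=b\,\frac{d\zeta}{\zeta^2\eta}.
\]

\begin{defn}
Let $\cX$ be the set of $p=(P,b)$ with the following properties.
\begin{enumerate}[label=(P.\arabic*)]
\item Curve: $P$ has simple roots in $\CP^1$, $P(1)=1$ and $P(-1)\neq0$.
\item\label{P:poles} Poles: there are vectors $v_0,v_\infty\in\C^2$ such that
\[
b_0=2P_0v_0,\quad b_1=P_1v_0,\quad b_{g+3}=2P_{2g+2}v_\infty,\quad b_{g+2}=P_{2g+1}v_\infty.
\]
\item\label{P:independent} Independence: $v_0\wedge v_\infty\neq0$.
\end{enumerate}
\end{defn}

Condition~\ref{P:poles} amounts to $P_1b_0=2P_0b_1$ and its counterpart at $\infty$. It says that $\Theta$ has at most double poles over $0$ and $\infty$, without residues. The principal parts are nonzero multiples of $v_0$ and $v_\infty$. The set $\cX$ is a complex manifold of dimension $(2g+2)+2(g+2)=4g+6$.

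Near a point of $\cX$, choose continuously a basis of $H_1(\Sigma,\Z)$ and paths $\gamma_\pm$ joining the two points over $\zeta=\pm1$. Integrating $\Theta^1$ and $\Theta^2$ over these gives a holomorphic \emph{period map} $\Psi$ with values in $\C^{4g+4}$.

\begin{defn}
The \emph{leaf} $\cZ_p$ is the germ at $p$ of the complex space $\Psi^{-1}(\Psi(p))$. Its Zariski tangent space is $T_p=\ker d\Psi_p$, which has dimension at least two. The point $p$ is \emph{regular} if $\dim T_p=2$.

The point $p$ is \emph{real} if $P\in\cP^{2g+2}_\R$, $b^i\in\cP^{g+3}_\R$ and $P$ has no root on the unit circle $\Sph^1$. We write $\cN_g$ for the set of real points at which the periods of $\Theta$ over closed cycles are imaginary, and $\cM_g$ for the set of real points at which all entries of $\Psi$ lie in $2\pi\iu\Z$. A real point is \emph{conformal} if $P_0=0$.
\end{defn}

None of this depends on the choice of paths. At a real point $v_\infty=\bar v_0$, so~\ref{P:independent} says that the principal parts are independent over $\R$. Thus $\cM_g$ is the space of~\cite{CO19}, apart from our use of $P(1)=1$ to fix the scaling $(P,b)\sim(t^2P,tb)$. Near $p\in\cM_g$, it is the set of real points of $\cZ_p$.

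The polynomials $P$ of real points are positive multiples of $\prod_{j=0}^g(\zeta-\alpha_j)(1-\bar\alpha_j\zeta)$, with distinct $\alpha_j$ in the open unit disc. They form a connected manifold $\cH_g$ of dimension $2g+2$. For each $P\in\cH_g$ and each choice of principal parts without residues, there is exactly one differential with imaginary periods. By uniqueness it inherits the symmetries of its principal parts, and it depends analytically on the data because it solves a linear system. Hence $\cN_g$ is a real analytic bundle over $\cH_g$ with fibre $\mathrm{GL}_2(\R)$, and $\dim\cN_g=2g+6$.

\begin{lem}\label{lem:real}
Locally $\Psi$ maps $\cN_g$ into $V\times V$, where $V\subset\C^{2g+2}$ is a real vector space of dimension $g+2$ in which the vectors with entries in $2\pi\iu\Q$ are dense. At a regular point, $\Psi\colon\cN_g\to V\times V$ is a submersion.
\end{lem}
\begin{proof}
The involution $\rho(\zeta,\eta)=(\bar\zeta^{-1},\bar\zeta^{-g-1}\bar\eta)$ fixes the points over $\Sph^1$, and $\rho^*\Theta=-\bar\Theta$. So $\gamma_\pm-\rho\gamma_\pm$ is a closed cycle with period $2\operatorname{Re}\int_{\gamma_\pm}\Theta$, which must vanish. Each $\Theta^i$ therefore defines an imaginary, $\rho$-invariant functional on the group generated by $H_1(\Sigma,\Z)$ and $\gamma_\pm$. Let $V$ be the space of such functionals; it is defined by rational equations. Since $\rho$ reverses the intersection form, its invariant part in $H_1(\Sigma,\Q)$ has dimension $g$, and so $\dim V=g+2$.

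The kernel of $d\Psi$ on $\cN_g$ is a totally real subspace of $T_p$. At a regular point its dimension is at most two, so the rank is $2g+4$.
\end{proof}

\emph{Notation.} Superscripts $1,2$ on the members of a pair are indices. Primes are $\zeta$-derivatives, and dots are derivatives along a tangent vector with $\zeta$ held fixed. For $p\in\cX$ we put
\[
D=\gcd(b^1,b^2),\qquad d=\deg D,\qquad \tilde b=b/D.
\]
We let $F$ be the product of $\zeta-\alpha$ over the common roots $\alpha\in\C^\times$ of $P$ and $D$, and put $d_F=\deg F$. By~\ref{P:poles}, $D$ vanishes at $0$ exactly when $P$ does, and then simply; the same holds at $\infty$. By~\ref{P:independent}, $b^1/b^2$ takes different values at $0$ and $\infty$, so $d_F\leq d\leq g+2$. At a real point $d_F$ is even.

\section{Deformations of Spectral Triples}\label{sec:deformations}

Let $(\dot P,\dot b)$ be tangent to $\cX$ at $p$. Then
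\[
\dot\Theta=\frac{2P\dot b-\dot Pb}{2\zeta^2\eta^3}\,d\zeta .
\]
The vector lies in $T_p$ exactly when $\dot\Theta=d\theta$ for an odd meromorphic pair $\theta$ that vanishes over $\zeta=\pm1$. This $\theta$ is unique. The formula shows that $\zeta\eta\theta$ has no poles over $\C$; if $P_0=0$, this uses $b_0=0$. Arguing likewise at $\infty$, we obtain
\[
\theta=\frac{\hat c}{\zeta\eta},\qquad \hat c=(\zeta^2-1)c,\qquad c\in(\cP^{g+1})^2 .
\]
In these terms $\dot\Theta=d\theta$ is the Whitham equation of~\cite{CO19},
\begin{equation}\label{eqn:whitham}
\dot Pb-2P\dot b=2P(\hat c-\zeta\hat c')+\zeta P'\hat c .
\end{equation}
The multivalued function $L(x)=\frac12\int_{\sigma x}^x\Theta$ satisfies $L'=b/(\zeta^2\eta)$ and $\dot L=\theta$.

\begin{lem}\label{lem:tangent}
The map $(\dot P,\dot b)\mapsto(\dot P,c)$ identifies $T_p$ with the space of pairs in $\cP^{2g+2}\times(\cP^{g+1})^2$ such that $\dot P(1)=0$ and
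\begin{equation}\label{eqn:roots}
\dot P(\alpha)\,b(\alpha)=\alpha P'(\alpha)\,\hat c(\alpha)\quad\text{at each root $\alpha\in\C^\times$ of $P$},
\end{equation}
together with $\dot P_0v_0=c_0$ if $P_0=0$, and $\dot P_{2g+2}v_\infty=c_{g+1}$ if $P_{2g+2}=0$.
\end{lem}
\begin{proof}
Given $(\dot P,c)$, equation~\eqref{eqn:whitham} has a solution $\dot b\in(\cP^{g+3})^2$, necessarily unique, when it holds at all the roots of $P$. At a root in $\C^\times$ this is~\eqref{eqn:roots}. At a root $0$ or $\infty$ it is automatic, because $b$ vanishes there.

It remains to impose the linearisation of~\ref{P:poles}. If $P_0\neq0$, the condition at $0$ says that $\dot\Theta$ has no residue, which holds since $\dot\Theta$ is exact. If $P_0=0$, it reads $P_1\dot b_0=2\dot P_0b_1$, while the linear terms of~\eqref{eqn:whitham} give $\dot P_0b_1-2P_1\dot b_0=-3P_1c_0$. So the condition is equivalent to $\dot P_0v_0=c_0$. The substitution $\zeta\mapsto\zeta^{-1}$ handles $\infty$.
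\end{proof}

By the lemma, $c=F\tilde c$ for some $\tilde c\in(\cP^{g+1-d_F})^2$. At each root of $P/F$ the value of $\tilde c$ is a multiple of the nonzero value of $\tilde b$. Therefore
\begin{equation}\label{eqn:Q reduced}
\tilde b\wedge\tilde c=\tilde Q\,P/F\quad\text{for some }\tilde Q\in\cP^{2-d},
\end{equation}
and so
\begin{equation}\label{eqn:Q}
b\wedge c=QP,\qquad Q=D\tilde Q\in\cP^2 .
\end{equation}
On any complex submanifold of a leaf, $Q$ is a holomorphic one-form with values in $\cP^2$. For a real tangent vector at a real point we have $\rho^*\theta=-\bar\theta$, whence $Q\in\cP^2_\R$. The next two lemmata describe $Q$ along a holomorphic map $t\mapsto p(t)$ from a disc to a leaf.

\begin{lem}\label{lem:double}
If $\alpha(t)\in\C^\times$ is a root of $P$, $b^1$ and $b^2$ for all $t$, then $Q$ vanishes at $\alpha$ to order at least two.
\end{lem}
\begin{proof}
At $\alpha$ we have $b=\hat c=0$, $\dot P=-\dot\alpha P'$ and $\dot b=-\dot\alpha b'$. The $\zeta$-derivative of~\eqref{eqn:whitham} at $\alpha$ then gives $\dot\alpha\,b'(\alpha)=-\alpha\,\hat c'(\alpha)$. So $b\wedge\hat c=(\zeta^2-1)QP$ vanishes at $\alpha$ to order at least three.
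\end{proof}

A nonzero tangent vector can have $Q=0$. We now show that a nonconstant family cannot have $Q=0$ throughout.

\begin{lem}\label{lem:rigid}
If $Q=0$ for all $t$, then $p(t)$ is constant.
\end{lem}
\begin{proof}
We work near $t=0$. After a constant linear change of the pair $b$, we may assume that $v_0^2$ and $v_\infty^2$ are nonzero. Define on $\CP^1$
\[
f_t=b^1/b^2,\qquad \mathfrak q_t=\Theta^2\otimes\Theta^2,\qquad I_t=\mathfrak q_t/(df_t)^{2}.
\]
The function $f_t$ satisfies $f_t(0)\neq f_t(\infty)$. The quadratic differential $\mathfrak q_t$ has poles of order three or four at $0$ and $\infty$, and its other poles are simple.

Since $b\wedge c=0$, we have $\dot L=\chi L'$ with $\chi=\zeta\hat c^2/b^2$. Integrating $\partial_t-\chi\partial_\zeta$ near a generic point $\zeta_0$ gives local biholomorphisms $\varphi_t$, with $\varphi_0$ the identity, such that $L_t\circ\varphi_t=L_0$. Hence $f_t\circ\varphi_t=f_0$ and $I_t\circ\varphi_t=I_0$. The irreducible curve $(f_t,I_t)(\CP^1)\subset\CP^1\times\CP^1$ is therefore independent of $t$. Let $C\cong\CP^1$ be its normalisation, let $f,I$ be the two coordinate functions on $C$, and let $u_t\colon\CP^1\to C$ be the induced map. Then $u_t\circ\varphi_t=u_0$, and $\mathfrak q_t=u_t^*\mathfrak q$ for $\mathfrak q=I\,(df)^2$.

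If $u_t$ has local degree $k$ at $x$, then $\ord_x\mathfrak q_t+2=k(\ord_{u_t(x)}\mathfrak q+2)$. So $\{0,\infty\}$ is the full preimage of the set of poles of $\mathfrak q$ of order greater than two. As $u_t(0)\neq u_t(\infty)$, there are two such poles, each with one preimage. Placing them at $0,\infty\in C$ gives $u_t=\kappa(t)\zeta^{k(t)}$ with $k(t)$ a nonzero integer. From $u_t\circ\varphi_t=u_0$ we get $k(t)\,\zeta\varphi_t'/\varphi_t=k(0)$. By continuity $k(t)=k(0)$, and $\varphi_t(\zeta)=\epsilon(t)\zeta$ with $\epsilon$ holomorphic and $\epsilon(0)=1$.

Continuing the identity $L_t(\zeta)=L_0(\zeta/\epsilon(t))$ along a path to $\zeta=1$ gives $L_t(1)=L_0(1/\epsilon(t))$. The left side is constant, because $\theta$ vanishes over $1$, and $L_0$ is not constant. Thus $\epsilon\equiv1$ and $L_t=L_0$. The roots of $P$ are the points where $\mathfrak q_t$ has odd order, so $P$ is constant, and then so is $b=\zeta^2\eta L'$.
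\end{proof}

\section{The Tangent Space at an Arbitrary Point}\label{sec:tangent}

We now count all solutions of the conditions in Lemma~\ref{lem:tangent}. These include solutions with $Q=0$, which were missed in~\cite{CO19} when it was asserted that no deformations exist for $d\geq3$. For one common root in the sinh-Gordon setting, such solutions appear in~\cite[Lemma~2.2]{HOS26}. In our notation, condition~\eqref{eqn:E} says that $P=b\wedge e$ for some $e\in(\cP^{g-1})^2$.

\begin{thm}\label{thm:tangent}
For every $p\in\cX$,
\[
\dim T_p=\begin{cases}
\max(d_F,d-1)&\text{if }d\geq3,\\
3&\text{if $d=d_F\leq2$ and \eqref{eqn:E} holds},\\
2&\text{otherwise}.
\end{cases}
\]
If $d=0$, then $Q$ is injective on $T_p$. If in addition~\eqref{eqn:E} holds, then $e$ is unique and every tangent vector has $c=Qe$.
\end{thm}
\begin{proof}
A polynomial $\dot P$ with $\dot P(1)=0$ is determined by its values at the $2g+2$ roots of $P$, and these values are arbitrary. In Lemma~\ref{lem:tangent} the values at the roots of $F$ are unconstrained. The others are determined by $c$, and they exist exactly when~\eqref{eqn:Q reduced} holds. So $\dim T_p$ is $d_F$ plus the dimension of the space of solutions $(\tilde c,\tilde Q)$ of~\eqref{eqn:Q reduced}.

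Put $k=g+3-d$ and $m=g+1-d_F\geq-1$, and consider
\[
\mu\colon(\cP^m)^2\to\cP^{m+k},\qquad\tilde c\mapsto\tilde b\wedge\tilde c .
\]
The entries of $\tilde b$ are coprime, so $\ker\mu=\cP^{m-k}\,\tilde b$ has dimension $\max(0,d-d_F-1)$. Counting dimensions, $\mu$ is onto if $d>d_F$ and has corank one if $d=d_F$.

If $d\geq3$, then $\tilde Q=0$ and $\dim T_p=d_F+\dim\ker\mu=\max(d_F,d-1)$. If $d_F<d\leq2$, then every $\tilde Q$ occurs and $\dim T_p=d_F+(d-d_F-1)+(3-d)=2$.

Suppose that $d=d_F\leq2$, and take $D=F$. Now $\mu$ is injective. So $\dim T_p=d+(3-d)=3$ if every $\tilde Q$ occurs, and $\dim T_p=2$ otherwise. If~\eqref{eqn:E} holds, then $\tilde c=\tilde Qe$ solves~\eqref{eqn:Q reduced} for each $\tilde Q$. Conversely, suppose there is a solution $\tilde c_{(j)}$ for each $\tilde Q=\zeta^j$, $0\leq j\leq2-d$. The pair $\zeta\tilde c_{(j)}-\tilde c_{(j+1)}$ has degree at most $m+1<k$, and its wedge product with $\tilde b$ is zero, so it vanishes. Thus $\zeta^{2-d}\tilde c_{(0)}$ has degree at most $m$, and $e=\tilde c_{(0)}$ satisfies~\eqref{eqn:E}. The last two statements follow from the injectivity of $\mu$.
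\end{proof}

At a real nonconformal point, \eqref{eqn:E} implies that $D$ divides $P$, so that $d=d_F$. At a conformal point $d\geq d_F+2$. Since $d_F$ is even, the cases of~\cite{CO19} are settled as follows.
\begin{center}
\begin{tabular}{|c|c|c|l|}
\hline
Case & $P_0$ & Common roots & Regular \\ \hline\hline
(a) & $\neq0$ & $d=0$ & if and only if \eqref{eqn:E} fails\\ \hline
(b) & $\neq0$ & $d\in\{1,2\}$, $d_F=0$ & always\\ \hline
(c) & $\neq0$ & $d=d_F=2$ & if and only if \eqref{eqn:E} fails\\ \hline
(d) & $\neq0$ & $d\geq3$ & if and only if $d=3$\\ \hline
(e) & $=0$ & $d=2$ & always\\ \hline
(f) & $=0$ & $d\geq3$ & if and only if $d=3$\\ \hline
\end{tabular}
\end{center}

The next lemma confirms the conclusion of~\cite{CO19} that $\cM_0$ and $\cM_1$ are surfaces.

\begin{lem}\label{lem:low genus}
If $g\leq1$, every point of $\cN_g$ is regular.
\end{lem}
\begin{proof}
We have $d\leq g+2\leq3$, so we need only exclude~\eqref{eqn:E} at nonconformal points. For $g=0$ it would give $P=0$. For $g=1$ the $e^i$ are constants, which may be taken real. Then $P\,d\zeta/(\zeta^2\eta)=\eta\,d\zeta/\zeta^2$ has imaginary periods and no residues. The latter forces $P_1=P_3=0$, so $P$ is a positive multiple of $(\zeta^2-\alpha^2)(1-\bar\alpha^2\zeta^2)$. On the open radial segment from $\alpha$ to $\bar\alpha^{-1}$, the function $P/\zeta^2$ is positive and $d\zeta/\zeta$ is real. The cycle over this segment therefore has a nonzero real period, which is a contradiction.
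\end{proof}

\section{Algebraic Dependence}\label{sec:algebraic}

This section does not involve spectral curves. A map from a surface to $\cP^2$ is a two-parameter family of sections of $\mathcal O(2)$. We show that a function which is rational on each section, and depends locally only on the point of $\mathcal O(2)$, must be algebraic. The proof is a dimension count in the manner of Siegel~\cite{Sie55} and Andreotti~\cite{And63}.

\begin{lem}\label{lem:algebraic}
Let $S$ be a connected complex surface and $w\colon S\to\cP^2$ a holomorphic immersion. Let $A,B\colon S\to\cP^m$ be holomorphic, with $B\not\equiv0$. Regard $w$ and $G=A/B$ as functions on $\C\times S$. If $dG\wedge d\zeta\wedge dw=0$, then $G$ is algebraic over $\C(\zeta,w)$.
\end{lem}
\begin{proof}
Take coordinates $(s_1,s_2)$ centred at a point where $B\neq0$. At that point write $\partial_jw=lq_j$, with $q_1,q_2$ coprime in $\C[\zeta]$. They are not both constant, because $\partial_1w$ and $\partial_2w$ are linearly independent.

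Let $W_N$ be the span of the functions $\zeta^iw^jG^k$ with $0\leq i,j,k\leq N$, and put $M=(m+3)N$. Every $H\in W_N$ satisfies $\partial_1H\,\partial_2w=\partial_2H\,\partial_1w$, and $B^NH$ is a holomorphic map $S\to\cP^M$. For $H\neq0$, let $H_k$ be the lowest nonzero homogeneous term in the Taylor series of $B^NH$ in $s$, and let $k$ be its degree. For generic $\zeta$ the lowest term of $H$ is $H_k/B(\zeta,0)^N$, so $q_2\partial_1H_k=q_1\partial_2H_k$. Hence
\[
H_k=r(\zeta)\,(q_1s_1+q_2s_2)^k
\]
with $r$ rational. Both $rq_1^k$ and $rq_2^k$ lie in $\cP^M$, so $r$ is a polynomial and $\deg r+k\leq M$.

The filtration of $W_N$ by order of vanishing at $s=0$ thus has at most $M+1$ steps, each of dimension at most $M+1$. For large $N$ this gives $\dim W_N\leq(M+1)^2<(N+1)^3$, so there is a polynomial relation among $\zeta$, $w$ and $G$. It involves $G$, because $d\zeta\wedge dw\not\equiv0$.
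\end{proof}

\section{The Dimension of $\cM_g$}\label{sec:dimension}

The main task is to show that a leaf contains no surface of points satisfying~\eqref{eqn:E}. We do this by counting holomorphic differentials with constant periods in two ways.

\textbf{Assumption:} In the next two lemmata $g\geq2$, and $S$ is a two-dimensional complex submanifold of a leaf on which $d=0$. The curve belonging to $s\in S$ is written $\Sigma_s$.

On such an $S$ the curves are unbranched over $0$ and $\infty$, and $Q$ is injective on each tangent plane.

\begin{lem}\label{lem:at most one}
Any two holomorphic families of holomorphic differentials on the curves $\Sigma_s$, both with locally constant periods, are linearly dependent at every $s\in S$.
\end{lem}
\begin{proof}
Let $\omega=a\,d\zeta/\eta$, with $a\in\cP^{g-1}$, be such a family, and fix $s$. Along a tangent vector to $S$, the form $\dot\omega$ is odd and exact, with at most double poles at the ramification points and no other poles. So $\dot\omega=d(r/\eta)$ with $r\in\cP^{g+1}$. That is, $2P\dot a-\dot Pa=2Pr'-P'r$, and hence $\dot Pa=P'r$ at the roots of $P$. Comparing with~\eqref{eqn:roots}, we find
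\[
\zeta a\,\hat c-r\,b=P\,y\quad\text{for some }y\in(\cP^2)^2 .
\]
Taking the wedge product with $b$ and using~\eqref{eqn:Q} gives
\begin{equation}\label{eqn:flat}
\zeta(\zeta^2-1)\,Q\,a=b\wedge y .
\end{equation}

Apply this to a basis of $T_sS$. We obtain linearly independent $Q_{(1)},Q_{(2)}$, which do not depend on $\omega$, and pairs $y_{(1)},y_{(2)}$ with $b\wedge(Q_{(2)}y_{(1)}-Q_{(1)}y_{(2)})=0$. The entries of $b$ are coprime of degree $g+3>4$, so $Q_{(2)}y_{(1)}=Q_{(1)}y_{(2)}$. Fix a nonzero $l\in\cP^1$ divisible by $\gcd(Q_{(1)},Q_{(2)})$. Then $x=l\,y_{(1)}/Q_{(1)}$ lies in $(\cP^1)^2$, and~\eqref{eqn:flat} becomes
\[
\zeta(\zeta^2-1)\,l\,a=b\wedge x\in\cP^{g+4}.
\]
The left side vanishes at $0$, $\infty$ and $1$. The first two roots give $x=\kappa_0v_0+\kappa_1v_\infty\zeta$ with $\kappa_0,\kappa_1\in\C$. The third gives $b(1)\wedge(\kappa_0v_0+\kappa_1v_\infty)=0$. This is a nontrivial condition, because $b(1)\neq0$ and $v_0,v_\infty$ is a basis of $\C^2$. Hence $x$, and with it $a$, lies in a fixed space of dimension at most one.
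\end{proof}

For the other count we need two results of Deligne~\cite[Th\'eor\`emes~2.3.5 and~3.2.5, Corollaire~3.2.17]{Del71}. If $U$ is Zariski open in a smooth complex projective variety $Y$, the weight one part $W_1H^1(U,\C)$ is the image of $H^1(Y,\C)$. If $\phi\colon U'\to U$ is a morphism between two such varieties, then $\phi^*$ is strict for the weight filtration, so that
\begin{equation}\label{eqn:strict}
\phi^*H^1(U,\C)\cap W_1H^1(U',\C)=\phi^*W_1H^1(U,\C).
\end{equation}

\begin{lem}\label{lem:no surface}
Condition~\eqref{eqn:E} cannot hold at every point of $S$.
\end{lem}
\begin{proof}
Suppose that it does, and take $S$ to be a small ball. The curves $\Sigma_s$ form a connected complex threefold $\mathcal S$, proper over $S$. By Theorem~\ref{thm:tangent} the pair $e$ is unique, hence holomorphic on $S$, and $c=Qe$. So the total differential of $L$ is the closed meromorphic form on $\mathcal S$ given by
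\[
dL=L'\,d\zeta+\psi\,Q,\qquad\psi=\frac{(\zeta^2-1)\,e}{\zeta\eta}.
\]
As $b\wedge e=P$, we have
\[
dL^1\wedge dL^2=\frac{\zeta^2-1}{\zeta^3}\,d\zeta\wedge Q .
\]
The left side is closed, so $Q$ is a closed form on $S$. Write $Q=d_Sw$, where $w\colon S\to\cP^2$ is an immersion. In terms of the total differential of $w$,
\[
dL=\phi\,d\zeta+\psi\,dw,\qquad\phi=L'-\psi w' .
\]
Closedness gives $d\phi^i\wedge d\zeta+d\psi^i\wedge dw=0$. Hence $d\phi^i$ and $d\psi^i$ both have zero wedge product with $d\zeta\wedge dw$. Lemma~\ref{lem:algebraic} applies to the squares of $\phi^i$ and $\psi^i$, with $B=\zeta^4P$. It shows that the field $K=\C(\zeta,w,\phi^1,\phi^2,\psi^1,\psi^2)$ of meromorphic functions on $\mathcal S$ has transcendence degree two.

Let $Y$ be a smooth projective surface with function field $K$, and let $\Phi\colon\mathcal S\dashrightarrow Y$ be the resulting meromorphic map, which has generic rank two. Its indeterminacy set has dimension at most one, and so does the image of that set in $S$. After passing to a smaller ball we may assume that $\Phi$ is holomorphic. The rational forms $\Xi^i=\phi^id\zeta+\psi^idw$ on $Y$ pull back to $dL^i$, so they are closed. Let $U\subset Y$ be a nonempty Zariski open set on which they are regular. Choose $s$ such that $U'=\Sigma_s\cap\Phi^{-1}(U)$ is nonempty, and write $\Phi_s$ for the restriction of $\Phi$ to $\Sigma_s$.

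On $U'$ we have $\Phi_s^*\Xi^i=\Theta^i$. Since $\Theta^i$ has no residues, its class comes from $H^1(\Sigma_s,\C)$, which injects into $H^1(U',\C)$. By~\eqref{eqn:strict} there are classes $\xi^i\in H^1(Y,\C)$ with $\Phi_s^*\xi^i=[\Theta^i]$ in $H^1(\Sigma_s,\C)$. Let $\omega^i$ be the holomorphic one-form on $Y$ whose conjugate is the $(0,1)$-part of $\xi^i$. It is closed, so the restrictions of $\Phi^*\omega^i$ to the curves of the family have constant periods. By Lemma~\ref{lem:at most one}, $\Phi_s^*\omega^1$ and $\Phi_s^*\omega^2$ are linearly dependent. Hence some nontrivial combination $\Omega=x_1\Theta^1+x_2\Theta^2$ has a class of type $(1,0)$.

Then $\Omega$ is the sum of a holomorphic differential and $dG$, where $G$ is odd, with at most simple poles over $0$ and $\infty$ and no other poles. Such a function is $G=r\eta/\zeta$ for a polynomial $r$ of degree at most $1-g$, so it is zero. Thus $\Omega$ is holomorphic, which contradicts~\ref{P:independent}.
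\end{proof}

\begin{lem}\label{lem:leaf}
Let $g\geq0$ and $p\in\cN_g$. The leaf $\cZ_p$ is a reduced complete intersection of pure dimension two. Its nonregular points form an analytic subset of dimension at most one. Its points with $d\geq3$ or $d_F\geq2$ do not accumulate at $p$.
\end{lem}
\begin{proof}
We begin with the last statement. The set $\{d\geq3\}$ is analytic, and $Q=0$ along any disc in its intersection with the leaf, by~\eqref{eqn:Q}. Lemma~\ref{lem:rigid} shows that this intersection has dimension zero.

Near $p$ the roots $\alpha_j$ of $P$ are holomorphic functions. A root that is $0$ at $p$ is never a root of $F$ nearby, since~\ref{P:poles} gives $b(\alpha_j)=-\alpha_jP_1v_0+O(\alpha_j^2)$. The same is true at $\infty$. So $\{d_F\geq2\}$ is locally a finite union of sets $\{b(\alpha_j)=b(\alpha_k)=0\}$ with $\alpha_j\neq\alpha_k$ in $\C^\times$. Along a disc in the leaf that lies in one of these, $Q$ has two double roots by Lemma~\ref{lem:double}, and so vanishes. Lemma~\ref{lem:rigid} applies again.

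The nonregular points are those where the rank of $d\Psi$ drops, so they form an analytic set. For $g\leq1$ it is empty near $p$, by Lemma~\ref{lem:low genus}. Let $g\geq2$, and suppose that it meets the leaf in dimension at least two. It then contains a two-dimensional submanifold $S$ of the leaf, which we may shrink so that $Q$ has constant rank on $TS$. If the rank were less than two, an integral curve of the kernel would contradict Lemma~\ref{lem:rigid}. So the rank is two, and~\eqref{eqn:Q} gives $d\leq1$ on $S$. By Theorem~\ref{thm:tangent}, $d=d_F$ and~\eqref{eqn:E} holds throughout $S$. If $d=1$ everywhere, then $b(\alpha_j)=0$ on an open subset of $S$ for some $j$, and there $Q$ has rank at most one by Lemma~\ref{lem:double}. So $d=0$ on a nonempty open subset of $S$, contrary to Lemma~\ref{lem:no surface}.

The leaf is cut out by $4g+4$ equations in a manifold of dimension $4g+6$, so each irreducible component has dimension at least two. Each component therefore contains a dense set of regular points, at which the leaf is smooth of dimension two. Thus $\cZ_p$ is a generically reduced complete intersection. Being Cohen--Macaulay, it is reduced.
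\end{proof}

\begin{thm}\label{thm:main}
The following hold for every $g\geq0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Near each of its points, $\cM_g$ is the set of real points of a reduced complete intersection of complex dimension two. In particular, its real dimension is nowhere greater than two.
\item A point of $\cM_g$ fails to be regular if and only if $\deg\gcd(b^1,b^2)\geq4$, or it is nonconformal and satisfies~\eqref{eqn:E}. These points form a closed real analytic subset of dimension at most one. Its complement in $\cM_g$ is a two-dimensional real analytic manifold.
\item The points of cases \textup{(c)}, \textup{(d)} and \textup{(f)} form a closed discrete subset of $\cM_g$.
\end{enumerate}
\end{thm}
\begin{proof}
Near $p\in\cM_g$, the space $\cM_g$ is the set of real points of $\cZ_p$, and it is also a fibre of $\Psi\colon\cN_g\to V\times V$. The real points of a complex analytic set of dimension $k$ form a real analytic set of dimension at most $k$. So Lemma~\ref{lem:leaf} gives (i), (iii) and the dimension bound in (ii). The criterion in (ii) is the table of Section~\ref{sec:tangent}. At regular points $\cM_g$ is a surface by Lemma~\ref{lem:real}.
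\end{proof}

\section{Even Spectral Curves}\label{sec:even}

We now show that~\eqref{eqn:E} produces true singularities. The idea is to relax the closing condition at $\zeta=-1$. This exhibits $\cM_g$ as the zero set of one function on a three-dimensional manifold, and symmetry lets us control that function.

For $p\in\cN_g$ with $d=0$ and $Q\in\cP^2_\R$, let $R(Q)$ be the sum of the residues of $QP\,d\zeta/(b^1b^2)$ at the roots of $b^2$. Up to a nonzero factor this is the functional $R$ of~\cite{CO19}. For $z\in\Sph^1$ near $-1$, let $\Psi_z$ be the period map in which $\gamma_-$ is replaced by a nearby path joining the two points over $z$. The proof of Lemma~\ref{lem:real} shows that $\Psi_z$ also maps $\cN_g$ into $V\times V$.

\begin{lem}\label{lem:threefold}
Let $p\in\cN_g$ have $d=0$. Near $(p,-1)$, the set
\[
N=\{(p',z)\in\cN_g\times\Sph^1:\Psi_z(p')=\Psi(p)\}
\]
is a three-dimensional manifold. At points with $z=-1$, the form $Q$ extends to an isomorphism from the tangent space of $N$ to $\cP^2_\R$, and $\dot z=2R(Q)$.
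\end{lem}
\begin{proof}
Consider a vector in the kernel of the derivative of $(p',z)\mapsto\Psi_z(p')$ at a point with $z=-1$. As in Section~\ref{sec:deformations}, it gives $\hat c\in(\cP^{g+3})^2$ satisfying~\eqref{eqn:whitham} and~\eqref{eqn:roots}. The conditions at $1$ and $z$ are $\theta(1)=0$ and $\theta(z)+\dot zL'(z)=0$, that is,
\[
\hat c(1)=0,\qquad\hat c(-1)=\dot z\,b(-1).
\]
So again $b\wedge\hat c=(\zeta^2-1)QP$ with $Q\in\cP^2_\R$. If $Q=0$, then $\hat c$ is a constant multiple of $b$, and $\hat c(1)=0$ forces $\hat c=0$. It follows that $\dot z$, $\dot P$ and $\dot b$ vanish. The kernel thus has dimension at most three. The source and target have dimensions $2g+7$ and $2g+4$, so the map is a submersion and $Q$ is an isomorphism.

Replacing $b^2$ by $b^2+\epsilon b^1$ leaves $Q$ and $\dot z$ unchanged and changes $R$ continuously, so we may assume $b^2(\pm1)\neq0$. Since
\[
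\frac{QP}{b^1b^2}=\frac1{\zeta^2-1}\left(\frac{\hat c^2}{b^2}-\frac{\hat c^1}{b^1}\right),
\]
$R(Q)$ is the sum of the residues of $\hat c^2\,d\zeta/((\zeta^2-1)b^2)$ at the roots of $b^2$. The only other pole of this form is at $-1$, with residue $-\dot z/2$.
\end{proof}

A constant real change of the pair $b$ multiplies $Q$ by its determinant and does not affect $\dot z$. It therefore divides $R$ by the determinant.

\textbf{Assumption:} For the rest of this section $g=2n-1$ with $n\geq3$.

Let $\cN^\ev$ be the set of points of $\cN_g$ at which $P$ is an even polynomial and $\operatorname{Im}(v_0^2/v_0^1)>0$. It is a bundle with fibre $\mathrm{GL}_2^+(\R)$ over the space of $n$ distinct points in the punctured disc. So it is a connected manifold of dimension $2n+4$. On $\cN^\ev$, the pairs $b(-\zeta)$ and $b(\zeta)$ give differentials with imaginary periods and equal principal parts, so $b$ is even too. With $\lambda=\zeta^2$ we write
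\[
P=a(\lambda),\qquad b=\beta(\lambda),\qquad a\in\cP^{2n}_\R,\quad\beta\in(\cP^{n+1}_\R)^2,
\]
so that $d=2\deg\gcd(\beta^1,\beta^2)$. The pair $2\Theta$ is the pullback of $\beta\,d\lambda/(\lambda y)$ from the genus $n$ curve $y^2=\lambda a(\lambda)$, where $y=\zeta\eta$. Both paths $\gamma_\pm$ project to paths joining the two points over $\lambda=1$. The count in Lemma~\ref{lem:real}, made on this quotient curve with one path, shows that $\Psi$ maps $\cN^\ev$ locally into $V^\ev\times V^\ev$. Here $V^\ev\subset V$ has dimension $n+1$, and its vectors with entries in $2\pi\iu\Q$ are dense.

Where $d=0$, the residues defining $R(Q)$ cancel in pairs if $Q$ is even. Put $h=R(\zeta)/\iu$ and $z=-e^{\iu\vartheta}$. Then Lemma~\ref{lem:threefold} reads
\begin{equation}\label{eqn:angle}
\dot\vartheta=-2h\,Q_1 .
\end{equation}
In particular $h$ is real, and a point with $h=0$ is not regular.

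\begin{lem}\label{lem:even}
At points with $d=0$, the map $\Psi\colon\cN^\ev\to V^\ev\times V^\ev$ is a submersion. Its fibres there are surfaces with tangent planes $\{Q_1=0\}$, and $h$ does not vanish on any nonempty open subset of a fibre. The set $\{d\geq3\}$ has codimension at least two in $\cN^\ev$.
\end{lem}
\begin{proof}
For a vector in the kernel, $\dot P$ and $\dot b$ are even. By the uniqueness of $\theta$, so are $c$ and $Q$. As $Q$ is injective, the kernel has dimension at most two, which proves the first two claims. If $h$ vanished on an open subset of a fibre, a leaf would contain a real surface of nonregular real points, contrary to Lemma~\ref{lem:leaf}. By the same lemma $\Psi$ has discrete fibres on the analytic set $\{d\geq3\}$, whose dimension is therefore at most $2n+2$.
\end{proof}

When $\beta^1$ and $\beta^2$ have no common root on $\Sph^1$, let $\wn$ be the degree of the map
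\[
\frac{\beta^1+\iu\beta^2}{\beta^1-\iu\beta^2}\colon\Sph^1\to\Sph^1 .
\]
It is unchanged by the action of $\mathrm{GL}_2^+(\R)$, and it is the winding number that Carberry and Schmidt attach to the curve $y^2=\lambda a(\lambda)$. They prove~\cite[Theorem~3.5]{CS16b} that for each $j\in\{1-n,3-n,\dots,n-1\}$ there is a nonempty open set of polynomials $a$ on which $\wn$ is defined and equal to $j$.

\begin{lem}\label{lem:sign}
There is a point of $\cN^\ev$ with $d=0$ such that $h$ takes both signs in each of its neighbourhoods.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:even}, the open set $W=\{d\leq2\}$ is connected and dense in $\cN^\ev$. At a point of $W$ with $d=2$, the single common root of $\beta^1$ and $\beta^2$ lies on $\Sph^1$, by reality. So $d=0$ at the points of $W$ where $\wn$ is defined, and such points exist. The resultant of $\beta^1$ and $\beta^2$ is thus a nonzero analytic function. With Lemma~\ref{lem:even}, this shows that $W^\circ=\{d=0,\ h\neq0\}$ is dense.

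Suppose that the lemma is false, and define $\nu=\wn-\sign h$ on $W^\circ$. We claim that each $p\in W$ has a neighbourhood in which $\nu$ takes only one value. If $d=0$ at $p$, this follows from our supposition, since $\wn$ is locally constant.

Suppose that $d=2$ at $p$, with common root $\lambda_0$. The action of $\mathrm{GL}_2^+(\R)$ preserves $\nu$, so we may assume that $\beta^2$ has only simple roots. Near $p$ these roots vary continuously and neither leave nor enter $\Sph^1$. For $\lambda=e^{\iu t}$ put $A(t)=e^{-\iu nt}a>0$ and $B^i(t)=e^{-\iu(n+1)t/2}\beta^i\in\R$. By definition, $h$ is the sum over the roots of $\beta^2$ of the residues of
\[
\frac{a\,d\lambda}{\iu\,\beta^1\beta^2}=\frac{A\,dt}{B^1B^2}.
\]
Counting the preimages of $1$ shows that $\wn$ is the sum of $\sign(B^1\partial_tB^2)$ over the roots of $\beta^2$ on $\Sph^1$. The root near $\lambda_0$ contributes $A/(B^1\partial_tB^2)$ to $h$. This tends to infinity in absolute value as we approach $p$, while the other contributions stay bounded. So near $p$ this root contributes exactly $\sign h$ to $\wn$. The contributions of the other roots to $\wn$ are constant, and the claim follows.

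As $W$ is connected and $W^\circ$ is dense in it, $\nu$ is constant. Any two values of $\wn$ on $W^\circ$ then differ by at most two. But $\wn$ takes the values $n-1$ and $1-n$, and $n\geq3$.
\end{proof}

It remains to move the change of sign into a fibre with integral periods. We then conclude by the sign-change argument familiar from bifurcation theory.

\begin{thm}\label{thm:singular}
For every odd $g\geq5$, the space $\cM_g$ contains an arc of points of case \textup{(a)} at none of which it is a topological manifold.
\end{thm}
\begin{proof}
Around the point given by Lemma~\ref{lem:sign}, choose a neighbourhood $\Delta\times\mathcal B$ in $\cN^\ev$ on which $d=0$. Here $\Delta$ is a disc, $\mathcal B$ is a ball in $V^\ev\times V^\ev$, and $\Psi$ is the projection to $\mathcal B$. The images of $\{h>0\}$ and $\{h<0\}$ in $\mathcal B$ are open and nonempty, and they cover $\mathcal B$ by Lemma~\ref{lem:even}. So they intersect, and their intersection contains a vector with entries in $2\pi\iu\Q$. Multiplying $b$ by a suitable positive integer turns the fibre over this vector into a disc $S_0\subset\cM_g\cap\cN^\ev$ on which $d=0$ and $h$ takes both signs.

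Let $\Gamma\subset S_0$ be the intersection of the closures of $\{h>0\}$ and $\{h<0\}$. Since $\{h\neq0\}$ is dense in $S_0$, the set $\Gamma$ separates $S_0$. It is semianalytic, so it contains an arc.

Take $p\in\Gamma$, and let $N$ be as in Lemma~\ref{lem:threefold}. Near $p$ we have $\cM_g=\{\vartheta=0\}\subset N$. Choose coordinates $(x,u)\in\R^2\times\R$ on $N$ centred at $p$, with $S_0=\{u=0\}$. By Lemma~\ref{lem:even}, $Q_1(\partial_u)$ is nowhere zero along $S_0$. Equation~\eqref{eqn:angle} then gives points $x_+$ and $x_-$, arbitrarily near $0$, at which $\partial_u\vartheta(x_\pm,0)$ have opposite signs. For small $u>0$ the values $\vartheta(x_\pm,u)$ have opposite signs too, so $\vartheta$ vanishes on the segment between these two points. Hence $p$ is a limit of points of $\cM_g\setminus S_0$.

Suppose that $\cM_g$ were a topological manifold near $p$. Its dimension would be two, because by~\eqref{eqn:angle} it is a surface at the nearby points of $S_0$ with $h\neq0$. By invariance of domain $S_0$ would contain a neighbourhood of $p$ in $\cM_g$, which we have just excluded.
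\end{proof}

\section{Consequences}\label{sec:consequences}

Lemma~\ref{lem:leaf} holds for all leaves with imaginary periods, integral or not. It therefore also shows that the smooth part of $\cM_g$ is large. The analogous density statement for constant mean curvature tori in $\Sph^3$ is due to Carberry and Schmidt~\cite{CS16a}. Harmonic tori with $g\leq1$ are treated explicitly in~\cite{CO20}, and minimal tori of every spectral genus were constructed in~\cite{Car07}.

\begin{cor}
For every $g\geq0$, the spectral curves of the regular nonconformal points of $\cM_g$ are dense in $\cH_g$. In particular $\cM_g$ has dimension exactly two.
\end{cor}
\begin{proof}
Suppose that a nonempty open subset of $\cN_g$ had no regular points. Through a point of it where $\Psi$ has maximal rank, the fibre is a manifold of dimension at least $(2g+6)-(2g+4)=2$. This contradicts Lemma~\ref{lem:leaf}. So the regular nonconformal points are open and dense in $\cN_g$. By Lemma~\ref{lem:real}, those at which $\Psi$ has entries in $2\pi\iu\Q$ are still dense. Multiplying $b$ by a positive integer takes such a point into $\cM_g$, and changes neither the curve nor regularity.
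\end{proof}

The singularities in Theorem~\ref{thm:singular} come from a breaking of symmetry. Near $p\in\Gamma$ the even triples in $\cM_g$ are exactly those of $S_0$, by Lemma~\ref{lem:even}. So the other points found in the proof have spectral curves without the symmetry $\zeta\mapsto-\zeta$. This is the symmetry possessed by the spectral curves of nonconformal harmonic maps into a great 2-sphere~\cite{Hit90}.

Two questions remain open. First, our examples need $g$ to be odd and at least five. We have not determined whether $\cM_3$, or $\cM_g$ for even $g\geq2$, has nonregular points. Second, the complex dimension is exactly two at every point, but at a nonregular point we have only an upper bound for the real dimension. We have not ruled out isolated points of $\cM_g$. By Theorem~\ref{thm:main}, any such point must satisfy~\eqref{eqn:E} or have $\deg\gcd(b^1,b^2)\geq4$.

\end{document}
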